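\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bn}{\mathbf{n}}

\title{Spectral rigidity of words in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a cyclically reduced word in a free group, and suppose that the numbers of
occurrences of the generators in $w$ have greatest common divisor at most $2$. We prove
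that every power of $w$ is determined up to conjugacy, among all elements of the group, by
its eigenvalues under representations into $\SL_5(\C)$. It is also determined by its
traces in $\SL_6(\C)$. No condition is imposed on the homology class of $w$. As an
application, we separate these conjugacy classes from all the others in finite quotients
of polynomial size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Horowitz \cite{Hor} showed in 1972 that a non-abelian free group $F$ contains arbitrarily
large families of pairwise non-conjugate elements with equal traces under every
representation into $\SL_2(\C)$. These families produce unbounded multiplicities in the
length spectra of hyperbolic surfaces. Lawton, Louder, and McReynolds \cite{LLM} studied
whether such coincidences persist in $\SL_n(\C)$ for $n\geq 3$, and related this question
to the complexity of conjugacy separability. The question is raised again in
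\cite[Problem 10.9]{Kap}. In this paper we rule out such coincidences in a fixed small
dimension, for a class of words that meets every non-trivial normal subgroup of $F$.

\smallskip

Let $F$ be the free group on a finite set $S$. Two elements $u,v\in F$ are
\emph{$\SL_n$-isospectral} if $\rho(u)$ and $\rho(v)$ have the same characteristic
polynomial for every homomorphism $\rho:F\to\SL_n(\C)$. They are \emph{$\SL_n$-trace
equivalent} if $\tr\rho(u)=\tr\rho(v)$ for every such $\rho$. Either property for $n+1$
implies the same property for $n$.

For a non-empty cyclically reduced word $u$ and $a\in S$, let $n_a(u)$ be the number of
letters of $u$ that are equal to $a$ or to $a^{-1}$. We set
\[
d(u)=\gcd\{n_a(u)\mid a\in S\}.
\]
We prove the following rigidity theorem.

\begin{theorem}\label{main}
Let $w$ be a non-empty cyclically reduced word with $d(w)\leq 2$, and let $u=w^k$ with
$k\geq 1$. An element $v\in F$ is conjugate to $u$ as soon as one of the following holds:
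\begin{itemize}
\item[a)] $u$ and $v$ are $\SL_5$-isospectral;
\item[b)] $u$ and $v$ are $\SL_6$-trace equivalent.
\end{itemize}
\end{theorem}

Theorem \ref{main} is a partial answer to the question of \cite{LLM}. We do not treat the
dimensions $3$ and $4$, and in dimension $5$ we use the whole characteristic polynomial.
We have also not been able to remove the hypothesis on $d(w)$. For an arbitrary word we
prove the following statement, of which Theorem \ref{main} is a consequence.

\begin{theorem}\label{general}
Let $u=x_1\cdots x_\ell$ and $v$ be cyclically reduced words, with $\ell\geq1$, that
satisfy a) or b). Set $e=d(u)/\gcd(d(u),2)$. Then $v$ has a cyclic rotation
$y_1\cdots y_\ell$ such that, for every integer $j$, the multisets
\[
\{x_k\mid k\equiv j \bmod \ell/e\}\qquad\text{and}\qquad
\{y_k\mid k\equiv j \bmod \ell/e\}
\]
are equal.
\end{theorem}

Both theorems are proved in Section \ref{sec.proofs}. Let us comment on the hypothesis
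and on earlier work.

\begin{itemize}
\item Words with $d\leq2$ occur in every non-trivial normal subgroup $N$ of a non-abelian
free group. Indeed, take a non-empty cyclically reduced word $z\in N$, and a word $g$ such
that $zgzg^{-1}$ is cyclically reduced. Its letter counts are $2n_a(z)+2n_a(g)$, and the
$n_a(g)$ can be any sufficiently large integers. Theorem \ref{main} therefore applies to
words lying arbitrarily deep in the derived series. Such words are trivial in every
solvable subgroup of $\SL_6(\C)$.

\smallskip

\item The trace functions of distinct conjugacy classes are linearly dependent in every
fixed dimension, because of the polynomial identities of matrices. See Das and Kabiraj
\cite{DK}. Conjugacy classes therefore cannot be separated by an argument based on linear
independence.

\smallskip

\item Reading off leading terms of monodromies is a standard device in higher
Teichm\"uller theory, see Fock and Goncharov \cite{FG}. In dimension $5$ we apply it to
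the three \emph{middle} eigenvalues. In the limit they are the eigenvalues of a product of
$3\times3$ matrices in which every inverse letter is conjugated by a reflection
(Proposition \ref{five}). This reflection allows $a$ and $a^{-1}$ to carry the same weight,
and so it turns a word into a monotone lattice path.

\smallskip

\item The generating functions of this path are variants of the abelianized derivatives
of Magnus \cite{Mag} and Fox \cite{Fox}. The eigenvalues give us their autocorrelation and
a small part of their triple correlation. Reconstruction from such data is a classical
theme, see Rosenblatt and Seymour \cite{RS}, Radcliffe and Scott \cite{RaS}, and Pebody
\cite{Peb}. Here a positivity argument shows that the unknown phase $f$ satisfies
$f(T^2)=f(T)^2$, and this equation forces $f$ to be a monomial.
\end{itemize}

As observed in \cite{LLM}, separation in a fixed dimension leads to small finite
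quotients. We obtain the following application.

\begin{theorem}\label{finite}
There is an absolute constant $C$ with the following property. Let $u$ be as in Theorem
\ref{main}, let $v\in F$ be not conjugate to $u$, and suppose that both have length at most
$L$. Then there are a prime $p\leq CL$ and a homomorphism $F\to\SL_5(\mathbb{F}_p)$ under
which $u$ and $v$ have different characteristic polynomials. In particular, they remain
non-conjugate in a quotient of $F$ of order at most $(CL)^{24}$.
\end{theorem}

\section{Preliminaries on Words and Tori}

\subsection{The lattice path of a word}\label{sec.path}
Let $S^{\pm}=S\cup S^{-1}$ be the set of letters. We write $\bar x$ for $x^{-1}$. For
$T=(T_a)\in(\C^*)^S$ and $m\in\Z^S$, we set $T^m=\prod_aT_a^{m_a}$. For an integer $j$, the
symbol $T^j$ denotes the point $(T_a^j)_{a\in S}$ of $(\C^*)^S$.

Let $u=x_1\cdots x_\ell$ be cyclically reduced. For $0\leq k\leq\ell$, let $\bn_k\in\Z^S$
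be the vector whose $a$-th coordinate counts the letters $a^{\pm1}$ among
$x_1,\ldots,x_k$. Thus $\bn(u):=\bn_\ell$ has coordinates $n_a(u)$. We attach to the $k$-th
letter the point
\[
\pi_k=\begin{cases}\bn_{k-1}&\text{if }x_k\in S,\\ \bn_k&\text{if }x_k\in S^{-1}.\end{cases}
\]

\begin{definition}
For $x\in S^\pm$, set
\[
p_x^u(T)=\sum_{k\,:\,x_k=x}T^{\pi_k}.
\]
We collect these Laurent polynomials into two vectors indexed by $S^\pm$:
\[
P^u(T)=\big(p^u_x(T)\big)_{x},\qquad Q^u(T)=\big(p^u_{\bar x}(T^{-1})\big)_{x}.
\]
\end{definition}

\begin{example}
Let $u=ab\bar a\bar b$. Then $p^u_a=1$, $p^u_b=T_a$, $p^u_{\bar a}=T_a^2T_b$, and
$p^u_{\bar b}=T_a^2T_b^2$.
\end{example}

Let $\langle\cdot,\cdot\rangle$ be the standard bilinear form on $\C^{S^\pm}$. We denote the
sum of the coordinates of a vector by $|\cdot|$. If all the $T_a$ are real, then $P^u(T)$ and
$Q^u(T)$ are real. If all the $T_a$ are positive and $u$ is non-empty, then $|P^u(T)|>0$ and
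$|Q^u(T)|>0$.

\subsection{A functional equation}

\begin{lemma}\label{mahler}
Let $f$ be a non-zero rational function on a connected complex algebraic torus. If
$f(z^2)=f(z)^2$, then $f$ is a character of the torus.
\end{lemma}

\begin{proof}
Let $\mu$ be the largest absolute value of a multiplicity in the divisor of $f$, with
$\mu=0$ if the divisor is zero. The squaring map is surjective and \'etale. Hence the
corresponding number for $f(z^2)$ is again $\mu$. For $f(z)^2$ it is $2\mu$. Therefore
$\mu=0$, and $f$ is a unit in the ring of Laurent polynomials. So $f=c\chi$ for a character
$\chi$ and a constant $c\neq0$, and the equation gives $c=1$.
\end{proof}

\section{Degenerations of Representations}

\subsection{Twisted products}
Fix an involution $J$ of $\C^3$ with eigenvalues $1,1,-1$. Given matrices
$g_a\in\SL_3(\C)$ for $a\in S$, we set
\begin{equation}\label{twist}
g_{\bar a}=Jg_a^{-1}J.
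\end{equation}
The \emph{twisted product} of a cyclically reduced word $u=x_1\cdots x_\ell$ is
\[
\sigma(u)=g_{x_1}\cdots g_{x_\ell}\in\SL_3(\C).
\]
In general $\sigma$ does not come from a representation of $F$.

\begin{definition}
Two non-empty cyclically reduced words $u$ and $v$ are \emph{twisted isospectral} if
$\sigma(u)$ and $\sigma(v)$ have the same characteristic polynomial for every choice of the
matrices $g_a$, $a\in S$.
\end{definition}

This notion does not depend on $J$, since any two choices of $J$ are conjugate. In this
section we show that it follows from each of the conditions a) and b).

\subsection{Frames}
Let $V=\C^2$, with basis $v_+,v_-$. Let $\omega\in\SL(V)$ be given by $\omega v_+=v_-$ and
$\omega v_-=-v_+$. Choose $K_a\in\SL(V)$ for $a\in S$, and set $K_{\bar a}=K_a\omega$. We make
the choice so that the lines $\C K_xv_+$, for $x\in S^\pm$, are pairwise distinct. Note that
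\begin{equation}\label{lines}
\C K_xv_-=\C K_{\bar x}v_+\qquad\text{for all }x\in S^\pm.
\end{equation}

For a cyclically reduced word $u=x_1\cdots x_\ell$, with indices taken modulo $\ell$, set
\[
L_k=K_{x_k}^{-1}K_{x_{k+1}}.
\]
Let $c_k$ be the coefficient of $v_+$ in $L_kv_+$. By \eqref{lines}, it vanishes only if
$x_{k+1}=\bar x_k$, which does not happen. Therefore
\[
c(u):=c_1\cdots c_\ell\neq0 .
\]

\subsection{The middle block in dimension five}

\begin{proposition}\label{five}
Let $u$ and $v$ be $\SL_5$-isospectral cyclically reduced words, with $u$ non-empty. Then
they have the same length and are twisted isospectral.
\end{proposition}

\begin{proof}
Let $r$ be the representation of $\SL(V)$ on $R=\operatorname{Sym}^2V\oplus\C^2$, where the
second summand is trivial. We grade $R$ by
\[
R_1=\C v_+^2,\qquad R_0=\C v_+v_-\oplus\C^2,\qquad R_{-1}=\C v_-^2 .
\]
The operator $r(\omega)$ exchanges $R_1$ and $R_{-1}$. It acts on $R_0$ as an involution with
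eigenvalues $-1,1,1$. We identify $R_0$ with $\C^3$ so that this involution is $J$.

For $g\in\SL(R_0)$ and $s\in\C^*$, let $D_s(g)\in\SL(R)$ act by $s$, $g$, $s^{-1}$ on $R_1$,
$R_0$, $R_{-1}$ respectively. Then
\[
D_s(g)^{-1}=r(\omega)\,D_s(Jg^{-1}J)\,r(\omega)^{-1}.
\]
Hence, for matrices $g_x$ satisfying \eqref{twist}, there is a homomorphism
$\rho_s:F\to\SL(R)$ such that
\[
\rho_s(x)=r(K_x)\,D_s(g_x)\,r(K_x)^{-1}\qquad\text{for all }x\in S^\pm .
\]
The operator $\rho_s(u)$ is conjugate to
\begin{equation}\label{product}
D_s(g_{x_1})\,r(L_1)\,D_s(g_{x_2})\,r(L_2)\cdots D_s(g_{x_\ell})\,r(L_\ell).
\end{equation}

Fix $0\leq j\leq3$. The space $\bigwedge^{j+1}R$ inherits a grading. Its top degree is $1$,
and its top component is
\[
E=R_1\wedge\textstyle\bigwedge^jR_0\cong\bigwedge^jR_0 .
\]
Let $\Pi$ be the projection onto $E$ along the other components. Then
\begin{equation}\label{limD}
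\lim_{s\to\infty}s^{-1}\textstyle\bigwedge^{j+1}D_s(g)=\big(\bigwedge^jg\big)\circ\Pi .
\end{equation}
Since $c_k\neq0$, we can write $L_k=N_-\diag(c_k,c_k^{-1})N_+$, where $N_\pm$ is unipotent and
fixes $v_\pm$. On $\bigwedge^{j+1}R$, the element $N_+$ acts as the identity plus an operator
that raises the degree, so it fixes $E$ pointwise. The element $N_-$ acts as the identity
plus an operator that lowers the degree. The diagonal factor acts on $E$ by the scalar
$c_k^2$. Thus
\begin{equation}\label{compress}
\Pi\circ\textstyle\bigwedge^{j+1}r(L_k)\big|_E=c_k^2\cdot\mathrm{id}_E .
\end{equation}
Combining \eqref{product}, \eqref{limD}, and \eqref{compress}, we get
\begin{equation}\label{leading}
\lim_{s\to\infty}s^{-\ell}\,\tr\textstyle\bigwedge^{j+1}\rho_s(u)
=c(u)^2\,\tr\bigwedge^j\sigma(u).
\end{equation}

By assumption $\tr\bigwedge^{j+1}\rho_s(u)=\tr\bigwedge^{j+1}\rho_s(v)$ for all $s$. The case
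$j=0$ of \eqref{leading} shows that $v$ is non-empty, that it has length $\ell$, and that
$c(v)^2=c(u)^2$. The remaining cases then show that $\sigma(u)$ and $\sigma(v)$ have the same
characteristic polynomial.
\end{proof}

\subsection{The top block in dimension six}

\begin{proposition}\label{six}
Let $u$ and $v$ be $\SL_6$-trace equivalent cyclically reduced words, with $u$ non-empty.
Then they have the same length and are twisted isospectral.
\end{proposition}

\begin{proof}
Take arbitrary matrices $h_x\in\SL_3(\C)$ for $x\in S^\pm$. On
$V\otimes\C^3=(v_+\otimes\C^3)\oplus(v_-\otimes\C^3)$, set
\[
\rho_s(x)=(K_x\otimes1)\,\diag\big(sh_x,\;s^{-1}h_{\bar x}^{-1}\big)\,(K_x\otimes1)^{-1}.
\]
Conjugation by $\omega\otimes1$ exchanges the two diagonal blocks. Hence
$\rho_s(\bar x)=\rho_s(x)^{-1}$, and $\rho_s$ is a homomorphism from $F$ to $\SL_6(\C)$. Writing
$\rho_s(u)$ as in \eqref{product}, we find
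\[
\lim_{s\to\infty}s^{-\ell}\,\tr\rho_s(u)=c(u)\,\tr(h_{x_1}\cdots h_{x_\ell}).
\]
The choice $h_x=1$ shows that $v$ has length $\ell$ and that $c(v)=c(u)$. The choice
$h_x=g_x$ then gives $\tr\sigma(u)=\tr\sigma(v)$. Taking for $h_x$ the inverse transpose of
$g_x$, we get $\tr\sigma(u)^{-1}=\tr\sigma(v)^{-1}$. These two traces determine the
characteristic polynomial of a matrix in $\SL_3(\C)$.
\end{proof}

\section{Reconstruction of Words}

In Sections \ref{sec.corr} and \ref{sec.phase}, we fix twisted isospectral words $u$ and
$v$ of the same length $\ell$. We choose a basis $e_1,e_0,e_{-1}$ of $\C^3$ with
$Je_i=e_{-i}$, and we index rows and columns by $1,0,-1$, in this order. Set
$H(t)=\diag(t,1,t^{-1})$. Then
\[
JH(t)^{-1}J=H(t).
\]
So the choice $g_a=H(T_a)$ gives $g_{\bar a}=H(T_a)$ and $\sigma(u)=H(T^{\bn(u)})$. Comparing
traces for all $T$, we get $\bn(u)=\pm\bn(v)$. Both vectors are non-negative, and hence they
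are equal. We denote them by $\bn$, and set
\[
\Theta=\{T\in(\C^*)^S\mid T^{\bn}=1\}.
\]

\subsection{Two correlation identities}\label{sec.corr}
We abbreviate $P=P^u(T)$, $Q=Q^u(T)$, $P_2=P^u(T^2)$, and $Q_2=Q^u(T^2)$. The corresponding
vectors for $v$ are denoted by $P'$, $Q'$, $P_2'$, and $Q_2'$.

\begin{proposition}\label{corr}
For every $T\in\Theta$, we have
\begin{align}
P\otimes Q&=P'\otimes Q',\label{I}\\
Q\otimes Q\otimes P_2-P\otimes P\otimes Q_2
&=Q'\otimes Q'\otimes P_2'-P'\otimes P'\otimes Q_2'.\label{II}
\end{align}
\end{proposition}

\begin{proof}
Let $X^a$, for $a\in S$, be traceless $3\times3$ matrices. We take
\[
g_a=\exp(\varepsilon X^a)\,H(T_a),\qquad\text{so that}\qquad
g_{\bar a}=H(T_a)\exp(-\varepsilon JX^aJ).
\]
Set $X^{\bar a}=-JX^aJ$. Since $T^{\bn}=1$, we have
\[
\sigma(u)=1+\varepsilon M^u+O(\varepsilon^2),\qquad
M^u=\sum_{k=1}^{\ell}H(T^{\pi_k})\,X^{x_k}\,H(T^{\pi_k})^{-1}.
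\]
In coordinates,
\begin{equation}\label{entries}
M^u_{i,j}=\sum_{a\in S}\Big(p^u_a(T^{i-j})\,X^a_{i,j}-p^u_{\bar a}(T^{i-j})\,X^a_{-i,-j}\Big).
\end{equation}
The matrices $(\sigma(u)-1)/\varepsilon$ and $(\sigma(v)-1)/\varepsilon$ have the same
characteristic polynomial. Letting $\varepsilon\to0$, we see that so do $M^u$ and $M^v$.

Now let $h\in\C$ and $\xi,\eta,\zeta\in\C^{S^\pm}$ be arbitrary, and take
\[
X^a=\begin{pmatrix}
h/\ell&\xi_a&\zeta_a\\
-\eta_{\bar a}&0&\eta_a\\
-\zeta_{\bar a}&-\xi_{\bar a}&-h/\ell
\end{pmatrix}.
\]
By \eqref{entries} and the equality $|P^u(1)|=\ell$, we get
\[
M^u=\begin{pmatrix}
h&\langle\xi,P\rangle&\langle\zeta,P_2\rangle\\
-\langle\eta,Q\rangle&0&\langle\eta,P\rangle\\
-\langle\zeta,Q_2\rangle&-\langle\xi,Q\rangle&-h
\end{pmatrix}.
\]
Therefore
\begin{align*}
\tfrac12\tr\,(M^u)^2
&=h^2-\langle\xi,P\rangle\langle\eta,Q\rangle-\langle\xi,Q\rangle\langle\eta,P\rangle
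-\langle\zeta,P_2\rangle\langle\zeta,Q_2\rangle,\\
\det M^u
&=h\big(\langle\xi,Q\rangle\langle\eta,P\rangle-\langle\xi,P\rangle\langle\eta,Q\rangle\big)\\
&\qquad+\langle\xi,Q\rangle\langle\eta,Q\rangle\langle\zeta,P_2\rangle
-\langle\xi,P\rangle\langle\eta,P\rangle\langle\zeta,Q_2\rangle .
\end{align*}
Both expressions are unchanged when $u$ is replaced by $v$. For $h=1$ and $\zeta=0$, their
sum is $1-2\langle\xi,P\rangle\langle\eta,Q\rangle$. This gives \eqref{I}. The determinant
at $h=0$ gives \eqref{II}.
\end{proof}

\subsection{The phase is a monomial}\label{sec.phase}
Let $d=d(u)$, and let $\nu=\bn/d$, a primitive vector of $\Z^S$. Consider
\[
\Theta_\pm=\{T\in(\C^*)^S\mid T^\nu=\pm1\}.
\]
Completing $\nu$ to a basis of $\Z^S$, we identify each of these varieties, over $\R$, with
$(\C^*)^{\#S-1}$. In particular, they are irreducible and their real points are Zariski
dense. Both are stable under $T\mapsto T^{-1}$, and both are mapped into the torus
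$\Theta_+$ by $T\mapsto T^2$.

Recall that $e=d/\gcd(d,2)$. We consider the subgroup
\[
\Theta'=\{T\in(\C^*)^S\mid T^{\bn/e}=1\}\subset\Theta .
\]
It equals $\Theta_+$ if $d$ is odd, and $\Theta_+\sqcup\Theta_-$ if $d$ is even.

\begin{proposition}\label{phase}
There is $m\in\Z^S$ such that $P^v(T)=T^mP^u(T)$ for all $T\in\Theta'$.
\end{proposition}

\begin{proof}
Let $Z$ be a component of $\Theta'$. We view $P,Q,P',Q'$ as vectors over the field $\R(Z)$
of real rational functions on $Z$. Since $Z$ is stable under inversion, $P=0$ if and only if
$Q=0$. The same holds for $P'$ and $Q'$. By \eqref{I}, either all four vectors vanish, or
there is $f_Z\in\R(Z)^\times$ such that
\begin{equation}\label{fZ}
P'=f_ZP,\qquad Q'=f_Z^{-1}Q .
\end{equation}
For $Z=\Theta_+$ the second case holds, because $P^u(1)\neq0$. We write $f$ for
$f_{\Theta_+}$. Since $f=|P'|/|P|$, the function $f$ is regular and positive at every point
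of $\Theta_+$ with positive coordinates.

We claim that, whenever \eqref{fZ} holds,
\begin{equation}\label{square}
f(T^2)=f_Z(T)^2\qquad\text{on }Z .
\end{equation}
Let $T$ be a real point of $Z$ at which $P\neq0$ and at which $f_Z$ is regular and non-zero.
Such points are Zariski dense in $Z$. The point $T^2\in\Theta_+$ has positive coordinates.
Hence
\[
\kappa:=\frac{f(T^2)}{f_Z(T)^2}>0 .
\]
We substitute \eqref{fZ} into \eqref{II}, together with $P_2'=f(T^2)P_2$ and
$Q_2'=f(T^2)^{-1}Q_2$. The result is
\[
(\kappa-1)\big(Q\otimes Q\otimes P_2+\kappa^{-1}\,P\otimes P\otimes Q_2\big)=0 .
\]
Pair the first two tensor factors with the real vector $P$, and sum the coordinates of the
third. We get
\[
(\kappa-1)\big(\langle P,Q\rangle^2\,|P_2|+\kappa^{-1}\langle P,P\rangle^2\,|Q_2|\big)=0 .
\]
The numbers $|P_2|$, $|Q_2|$, $\kappa$, and $\langle P,P\rangle$ are positive, and
$\langle P,Q\rangle$ is real. Therefore $\kappa=1$, which proves \eqref{square}.

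Take $Z=\Theta_+$ in \eqref{square}. By Lemma \ref{mahler}, we have $f=T^m$ on $\Theta_+$ for
some $m\in\Z^S$. This finishes the proof if $d$ is odd, or if $P=P'=0$ on $\Theta_-$. In the
remaining case, \eqref{square} gives $f_{\Theta_-}^2=T^{2m}$ on $\Theta_-$. Since $\Theta_-$ is
irreducible, $f_{\Theta_-}=\pm T^m$. If the sign is negative, we replace $m$ by $m+\nu$. This
changes the sign of $T^m$ on $\Theta_-$ and leaves it unchanged on $\Theta_+$.
\end{proof}

\begin{remark}
The other components of $\Theta$ have no real points, so the positivity argument does not
apply to them. This is the reason for the hypothesis on $d(w)$ in Theorem \ref{main}.
\end{remark}

\subsection{Proofs of the main theorems}\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{general}]
By Proposition \ref{five} or Proposition \ref{six}, the word $v$ has length $\ell$ and is
twisted isospectral to $u$. Write $v=y_1\cdots y_\ell$, and let $m$ be given by Proposition
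\ref{phase}.

The coordinates of $\bn/e$ add up to $\ell/e$. Hence, for every $z\in\C$ with $z^{\ell/e}=1$,
the point $T=(z,\ldots,z)$ belongs to $\Theta'$. At this point $T^{\pi_k}$ equals $z^{k-1}$ or
$z^k$, according to whether the $k$-th letter lies in $S$ or in $S^{-1}$. In both cases,
Proposition \ref{phase} gives
\[
\sum_{k\,:\,y_k=x}z^k=z^{|m|}\sum_{k\,:\,x_k=x}z^k\qquad\text{for all }x\in S^\pm .
\]
We apply Fourier inversion on the cyclic group of order $\ell/e$. It shows that each letter
occurs in $u$ at the positions congruent to $j$ exactly as often as it occurs in $v$ at the
positions congruent to $j+|m|$. It remains to rotate $v$ by $|m|$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $v$ is cyclically reduced. Let $\ell_0$ be the length of $w$. Then
$\ell=k\ell_0$ and $d(u)=k\,d(w)$, so that
\[
\frac{\ell}{e}=\ell_0\cdot\frac{\gcd(k\,d(w),2)}{d(w)} .
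\]
Since $d(w)\leq2$, this is a multiple of $\ell_0$. Hence each multiset attached to $u$ in
Theorem \ref{general} consists of copies of a single letter. So a cyclic rotation of $v$ is
equal to $u$.
\end{proof}

\begin{remark}
The hypothesis may be checked in any basis of $F$. More generally, let $F=\pi_1(\Gamma)$ for
a finite connected graph $\Gamma$, and represent the conjugacy class of $w$ by an immersed
loop. It suffices that the numbers of times this loop crosses the edges of $\Gamma$ have
greatest common divisor at most $2$. Indeed, identifying all the vertices of $\Gamma$
exhibits $F$ as a free factor of the free group $F'$ on the edges, and the loop spells a
cyclically reduced word in $F'$. Conditions a) and b) pass from $F$ to $F'$ by restriction
of representations. Conjugacy passes from $F'$ back to $F$ through a retraction.
\end{remark}

\subsection{Finite quotients}
The last step is reduction modulo a small prime, as in \cite{LLM}.

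\begin{proof}[Proof of Theorem \ref{finite}]
By Theorem \ref{main}, there is $j$ such that the function
\[
\Phi(\rho)=\tr\textstyle\bigwedge^j\rho(u)-\tr\bigwedge^j\rho(v)
\]
is not identically zero on $\SL_5(\C)^S$. There is a fixed finite sequence of off-diagonal
positions such that every element of $\SL_5(\C)$ is a product of elementary matrices in these
positions. We substitute such a product, with independent variables as entries, for each
generator. Then $\Phi$ becomes a non-zero polynomial $\Psi$ with integer coefficients.

Each letter of $u$ or $v$ contributes a bounded number of elementary factors. Hence there is
an absolute constant $C_1$ such that $\deg\Psi\leq C_1L$, and such that all the coefficients
of $\Psi$ are at most $\exp(C_1L)$ in absolute value. By Chebyshev's estimates, there is an
absolute constant $C$ such that the product of the primes in the interval $(C_1L,CL]$ exceeds
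$\exp(C_1L)$ for all $L\geq1$. Fix a non-zero coefficient of $\Psi$. Some prime $p$ in this
interval does not divide it.

The reduction of $\Psi$ modulo $p$ is then a non-zero polynomial of degree less than $p$. So
it does not vanish at some point with coordinates in $\mathbb{F}_p$. This point defines the
required homomorphism. Its image has order at most $\#\SL_5(\mathbb{F}_p)\leq p^{24}$.
\end{proof}

\begin{thebibliography}{LLM}

\bibitem[DK]{DK}
D.~Das and A.~Kabiraj, \emph{Non-injectivity of the trace map for character varieties},
arXiv:2605.18649.

\bibitem[FG]{FG}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller
theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[Fox]{Fox}
R.~H. Fox, \emph{Free differential calculus. I. Derivation in the free group ring},
Ann. of Math. (2) \textbf{57} (1953), 547--560.

\bibitem[Hor]{Hor}
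R.~D. Horowitz, \emph{Characters of free groups represented in the two-dimensional special
linear group}, Comm. Pure Appl. Math. \textbf{25} (1972), 635--649.

\bibitem[Kap]{Kap}
I.~Kapovich, \emph{On quantitative aspects of trace polynomials}, arXiv:2605.25265.

\bibitem[LLM]{LLM}
S.~Lawton, L.~Louder, and D.~B. McReynolds, \emph{Decision problems, complexity, traces, and
representations}, Groups Geom. Dyn. \textbf{11} (2017), 165--188.

\bibitem[Mag]{Mag}
W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. (2) \textbf{40} (1939),
764--768.

\bibitem[Peb]{Peb}
L.~Pebody, \emph{The reconstructibility of finite abelian groups}, Combin. Probab. Comput.
\textbf{13} (2004), 867--892.

\bibitem[RaS]{RaS}
A.~J. Radcliffe and A.~D. Scott, \emph{Reconstructing subsets of $\Z_n$}, J. Combin. Theory
Ser. A \textbf{83} (1998), 169--187.

\bibitem[RS]{RS}
J.~Rosenblatt and P.~D. Seymour, \emph{The structure of homometric sets}, SIAM J. Algebraic
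Discrete Methods \textbf{3} (1982), 343--350.

\end{thebibliography}

\end{document}
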